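\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Bin}{Bin}

\title{\bf Packing spanning subdigraphs in highly arc-connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setlist[enumerate]{noitemsep,topsep=2pt,label=\textit{(\alph*)}}
\setlist[itemize]{noitemsep,topsep=2pt}

\begin{abstract}
We prove that the arcs of every $100t(k+\ln n)$-arc-connected digraph on $n$ vertices can be partitioned into $t$ spanning $k$-arc-connected subdigraphs. For $k\geq \ln n$ this is best possible up to the constant. The case $k=1$, $t=2$ shows that two long-standing conjectures hold for all digraphs if their constant connectivity is replaced by logarithmic connectivity: the conjecture of Bang-Jensen and Yeo on arc-disjoint strongly connected spanning subdigraphs, and that of Thomassen on arc-disjoint out- and in-branchings. The proof partitions the arcs into trails that can be sampled independently without destroying arc-connectivity, which is not possible with single arcs.

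We use this result to show that every weighted digraph whose dicuts have weight at least $\tau$ has a packing of $\lfloor \tau/(100(1+\ln n))\rfloor$ dijoins. Thus the conjecture of Edmonds and Giles, which is false as stated, holds up to a logarithmic factor. We also deduce from the strong thin tree theorem that the conjectures of Bang-Jensen and Yeo and of Thomassen hold in full for Eulerian digraphs.
\end{abstract}

\section{Introduction}
\label{intro}

Can the connectivity of a highly connected graph or digraph be shared among several spanning subgraphs with no edges in common? A number of theorems say that it can. Among them are
\begin{itemize}
\item the theorem of Nash-Williams and Tutte \cite{NW,Tutte}, by which every $2t$-edge-connected graph has $t$ edge-disjoint connected spanning subgraphs;
\item the theorem of Edmonds \cite{Edmonds}, by which every $t$-arc-connected digraph has $t$ arc-disjoint out-branchings with a given root;
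\item the theorem of Garamv\"olgyi, Jord\'an and Kir\'aly \cite{GJK}, by which every $12t$-connected graph has $t$ edge-disjoint $3$-connected spanning subgraphs.
\end{itemize}

Strengthening a conjecture of Kriesell on removable spanning trees, the authors of \cite{GJK} conjectured that the last result extends to $k$-connected spanning subgraphs for every $k$. This was proved in \cite{GJKV}, and the bounds were improved in \cite{BBY}. For undirected graphs, then, the answer to our question is positive for both edge- and vertex-connectivity.

For strong connectivity of digraphs, even the first case is open. Bang-Jensen and Yeo \cite{BY} conjectured in 2004 that there is a constant $K$ such that every $K$-arc-connected digraph has two arc-disjoint strongly connected spanning subdigraphs. This would imply an earlier conjecture of Thomassen \cite{Thomassen}, which asks only for an out-branching and an in-branching that are arc-disjoint and have a given root. The conjecture of Bang-Jensen and Yeo has been verified for semicomplete digraphs \cite{BY}, locally semicomplete digraphs \cite{BH}, semicomplete compositions \cite{BGY} and split digraphs \cite{BW}; see \cite{dense} for recent work on dense digraphs. For general digraphs on $n$ vertices we are not aware of any earlier result showing that arc-connectivity $o(n)$ suffices for either conjecture.

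We prove that logarithmic arc-connectivity suffices. More generally, we show that \emph{the arcs of every $100t(k+\ln n)$-arc-connected digraph on $n$ vertices can be partitioned into $t$ spanning $k$-arc-connected subdigraphs} (Theorem \ref{theorem:packing}). Since arc-connectivity $tk$ is necessary, the bound has the right order of magnitude whenever $k\geq \ln n$. We do not remove the term $\ln n$ in general, so the two conjectures remain open in their original form.

Neither of the usual methods for undirected graphs applies to this problem. The proofs in \cite{GJK,GJKV} pack bases of a matroid whose spanning sets are highly connected. The strongly connected spanning subdigraphs do not form the spanning sets of a matroid, and it is NP-complete to decide whether there are two arc-disjoint ones, see \cite{BY}. If one allows logarithmic edge-connectivity, then in an undirected graph it is enough to colour the edges independently at random, by Karger's sampling theorem \cite{Karger}. A digraph, however, may have exponentially many minimum cuts, and independent colouring can fail even when the arc-connectivity is of order $n/\log n$.

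Our main technical result is that a sampling theorem does hold for digraphs once the arcs are grouped correctly. We order the vertices and partition the arcs into trails, so that every vertex other than the first lies on many trails that start and end at earlier vertices (Theorem \ref{theorem:ears}). These $n-1$ conditions take care of all cuts at once. Mader's construction of the $\lambda$-arc-connected digraphs \cite{Mader} gives a partition in which every such vertex is passed $\lambda$ times, but all of these passages may belong to one trail. The main step is to cut the trails so that the passages are spread over many trails, simultaneously for all vertices.

As an application we obtain a logarithmic approximation to the conjecture of Edmonds and Giles \cite{EG} on packing dijoins in weighted digraphs (Theorem \ref{theorem:dijoins}). The exact conjecture was disproved by Schrijver \cite{Schrijver}, and the constant-factor approximation of Cornu\'ejols, Liu and Ravi \cite{CLR} concerns the unweighted case. We also show, by a separate and short argument based on the recent strong thin tree theorem \cite{thin}, that constant connectivity suffices for Eulerian digraphs, and more generally for digraphs with balanced cuts (Theorem \ref{theorem:eulerian}).

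Section \ref{section:preliminaries} contains the definitions and the known results that we use. In Section \ref{section:ears} we construct the partition into trails and prove the packing theorem. Section \ref{section:applications} deals with branchings, dijoins and Eulerian digraphs.

\section{Preliminaries}\label{section:preliminaries}

Our digraphs are finite and may have parallel arcs and loops. Throughout, $D=(V,A)$ is a digraph with $n\geq 2$ vertices, and $k$, $t$ and $\lambda$ are positive integers. For $X\subseteq V$ we denote by $\delta^+(X)$ and $\delta^-(X)$ the sets of arcs leaving and entering $X$, and by $d^+(X)$ and $d^-(X)$ their sizes.

We write $\Bin(m,p)$ for the binomial distribution. We shall use the Chernoff bound in the following form, see \cite[Theorem A.1.13]{AS}: if $Y$ has distribution $\Bin(m,p)$, then
\begin{equation}\label{chernoff}
\mathbb{P}(Y< mp/2)\leq e^{-mp/8}.
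\end{equation}

\subsection{Arc-connectivity}

For a real number $c$, the digraph $D$ is \emph{$c$-arc-connected} if $d^+(X)\geq c$ for every nonempty proper subset $X$ of $V$. Thus $D$ is $1$-arc-connected if and only if it is strongly connected.

To \emph{pinch} a set $F$ of arcs means to add a new vertex $v$ and to replace each arc $uw\in F$ by two arcs $uv$ and $vw$. We need the following theorem of Mader; see also \cite{Frank}.

\begin{theorem}\cite{Mader}\label{theorem:mader}
Every $\lambda$-arc-connected digraph can be obtained from a single vertex by a sequence of the following operations:
\begin{enumerate}
\item adding an arc, possibly a loop, between existing vertices;
\item pinching a set of $\lambda$ existing arcs.
\end{enumerate}
\end{theorem}

\subsection{Ears}

A \emph{trail} is a sequence $W=(w_0,a_1,w_1,\dots,a_m,w_m)$ with $m\geq 1$, where $a_1,\dots,a_m$ are distinct arcs and $a_i$ goes from $w_{i-1}$ to $w_i$. Vertices may be repeated. The \emph{ends} of $W$ are $w_0$ and $w_m$, and $W$ is \emph{closed} if they coincide. The indices $1,\dots,m-1$ are the \emph{inner positions} of $W$. We say that $w_i$ \emph{occupies} position $i$, and a vertex that occupies an inner position is an \emph{inner vertex} of $W$. Positions on different trails are always regarded as different.

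Suppose that $V$ is linearly ordered. We call its smallest vertex the \emph{root}. A trail is an \emph{ear} if each of its inner vertices is strictly larger than both of its ends. Note that an ear need not be a path or a cycle. An \emph{ear partition} of a set of arcs is a collection of ears that uses each arc of the set exactly once, and uses no other arcs.

Ears certify arc-connectivity in the following way.

\begin{lemma}\label{lemma:certificate}
Let $\mathcal{W}$ be a collection of arc-disjoint ears such that every vertex other than the root is an inner vertex of at least $k$ members of $\mathcal{W}$. Then the arcs of these ears form a $k$-arc-connected spanning subdigraph.
\end{lemma}

\begin{proof}
Let $X$ be a nonempty set of vertices that does not contain the root, and let $v$ be its smallest vertex. If $v$ is an inner vertex of an ear, then both ends of this ear lie outside $X$, so the ear has an arc entering $X$ and an arc leaving $X$. Hence at least $k$ arcs of the subdigraph enter $X$, and at least $k$ leave it. Every nonempty proper subset of $V$ is either such a set $X$ or the complement of one.
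\end{proof}

\section{Ear partitions of highly arc-connected digraphs}\label{section:ears}

In this section we show that a highly arc-connected digraph has an ear partition in which every vertex other than the root is an inner vertex of many different ears. We first obtain an ear partition from Theorem \ref{theorem:mader}. Next we describe a way of cutting an ear that depends on a set of marked positions. Finally, we choose the marked positions at random and deduce the packing theorem.

\subsection{Separated ears}

An ear is \emph{separated} if between any two of its inner positions that are occupied by the same vertex $v$, there is a position occupied by a vertex smaller than $v$.

\begin{lemma}\label{lemma:initial}
Let $D=(V,A)$ be $\lambda$-arc-connected. Then there is a linear order on $V$ and a partition of $A$ into separated ears such that every vertex other than the root occupies exactly $\lambda$ inner positions in total.
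\end{lemma}

\begin{proof}
Build $D$ as in Theorem \ref{theorem:mader}, and order the vertices by the time of their creation. We maintain a partition with the required properties during the construction. When an arc is added, we make it a new ear, which has no inner positions.

When $\lambda$ arcs are pinched with a new vertex $v$, we replace each pinched arc $uw$, in the ear that contains it, by the arcs $uv$ and $vw$. Since $v$ is larger than all existing vertices, the resulting trails are ears. The vertex $v$ occupies exactly $\lambda$ inner positions, and the number of inner positions occupied by any other vertex is unchanged. The pinched arcs are distinct, so between any two positions of $v$ on the same ear there is an older, and hence smaller, vertex. The corresponding condition for the other vertices is not affected by inserting $v$. Thus the ears remain separated.
\end{proof}

\subsection{Cutting an ear}

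Let $W=(w_0,a_1,w_1,\dots,a_m,w_m)$ be a separated ear. A \emph{detour} of $W$ is an interval of integers
\[
(i,j]=\{i+1,\dots,j\}\qquad\text{with } 0<i<j<m \text{ and } w_i=w_j.
\]
The arcs $a_h$ whose indices belong to a detour $I$ form a closed trail. Since $W$ is separated, the smallest of the vertices $w_h$, $h\in I$, occupies only one position in $I$. We call this position the \emph{base} of $I$ and denote it by $b(I)$. If $I=(i,j]$, then $w_{b(I)}<w_j$, again because $W$ is separated. It is immediate from the definition that for any two detours $I$ and $I'$,
\begin{equation}\label{eq:base}
\text{if } I'\subseteq I \text{ and } b(I)\in I', \text{ then } b(I')=b(I).
\end{equation}

The closed trail of a detour becomes an ear if we let it start and end at the base. Hence we may cut it out of $W$, at the cost of one inner position of the vertex at the base. The difficulty is that different vertices ask for overlapping detours to be cut out, and that the same vertex may have to pay too often. In the next lemma the set $M$ consists of the positions that we are allowed to give up.

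\begin{lemma}\label{lemma:cutting}
Let $W$ be a separated ear and let $M$ be a set of inner positions of $W$. Then the arcs of $W$ have an ear partition with the following property. Let $v$ be a vertex, let $q_1<\dots<q_s$ be the inner positions outside $M$ that are occupied by $v$, and suppose that $s\geq 1$. If exactly $g$ of the detours
\[
(q_1,q_2],\ (q_2,q_3],\ \dots,\ (q_{s-1},q_s]
\]
have their base in $M$, then $v$ is an inner vertex of at least $(g+2)/3$ ears of the partition.
\end{lemma}

\begin{proof}
Two intervals \emph{cross} if they intersect and neither contains the other. We construct a family $\cL$ of detours greedily, starting from the empty family and considering the elements of $M$ in an arbitrary order. When $b\in M$ is considered, we look at the detours with base $b$ that cross no current member of $\cL$. If there are any, we add a longest one to $\cL$. At the end no two members of $\cL$ cross, and their bases are distinct elements of $M$.

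Let $I_0=\{1,\dots,m\}$ and $\cL_0=\cL\cup\{I_0\}$. For each $q\in I_0$ the members of $\cL_0$ that contain $q$ form a chain. Let $I(q)$ be the smallest of them. For $I\in\cL_0$ put
\[
A_I=\{a_q : I(q)=I\}.
\]
These sets partition the arcs of $W$.

\begin{claim}\label{claim:ears}
For each $I\in\cL_0$, the set $A_I$ is the arc set of an ear $W_I$. Moreover, if $q$ is an inner position of $W$ outside $M$, then $w_q$ is an inner vertex of $W_{I(q)}$.
\end{claim}

\begin{proof}
The maximal members of $\cL$ that are properly contained in $I$ are pairwise disjoint. We obtain $A_I$ from the trail indexed by $I$ by omitting the closed trails indexed by these members. Omitting a closed segment from a trail leaves a trail with the same ends, provided that some arc remains.

No detour contains $1$, so $A_{I_0}$ is the arc set of a trail from $w_0$ to $w_m$. No detour contains $m$ either, so the inner vertices of this trail are the vertices $w_q$ with $I(q)=I_0$ and $q<m$. They are inner vertices of $W$, and hence the trail is an ear.

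Now let $I\in\cL$. The members of $\cL$ have distinct bases, so by (\ref{eq:base}) no member properly contained in $I$ contains $b(I)$. Thus $I(b(I))=I$. The set $A_I$ is therefore the arc set of a closed trail, which visits, in cyclic order, the vertices $w_q$ with $I(q)=I$. We have $w_q>w_{b(I)}$ for all such $q$ other than $b(I)$. If we start and end the closed trail at $w_{b(I)}$, we obtain an ear whose inner vertices are the $w_q$ with $I(q)=I$ and $q\neq b(I)$. The claim follows, since $b(I)\in M$.
\end{proof}

We show that the ears $W_I$, $I\in\cL_0$, form the required partition. Let $v$ and $q_1,\dots,q_s$ be as in the statement, and let $r$ be the number of distinct intervals in the sequence
\[
I(q_1),\dots,I(q_s).
\]
By Claim \ref{claim:ears}, $v$ is an inner vertex of at least $r$ ears. For $1\leq j<s$ let $J_j=(q_j,q_{j+1}]$.

\begin{claim}\label{claim:changes}
There are at most $2r-2$ indices $j$ with $I(q_j)\neq I(q_{j+1})$.
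\end{claim}

\begin{proof}
Consider such an index $j$. If $q_{j+1}\in I(q_j)$ and $q_j\in I(q_{j+1})$, then by minimality each of the two intervals contains the other, a contradiction. If $q_{j+1}\notin I(q_j)$, then the interval $I(q_j)$ contains none of $q_{j+1},\dots,q_s$, so it appears in the sequence for the last time at index $j$. Similarly, if $q_j\notin I(q_{j+1})$, then $I(q_{j+1})$ appears for the first time at index $j+1$. There are $r-1$ last appearances at indices smaller than $s$, and $r-1$ first appearances at indices larger than $1$.
\end{proof}

\begin{claim}\label{claim:stays}
There are at most $r$ indices $j$ with $I(q_j)=I(q_{j+1})$ and $b(J_j)\in M$.
\end{claim}

\begin{proof}
Consider such an index $j$ and put $b=b(J_j)$. Since $I(q_j)=I(q_{j+1})$, every member of $\cL$ contains both or neither of $q_j$ and $q_{j+1}$. An interval $(x,y]$ that crosses $J_j$ satisfies
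\[
x<q_j<y<q_{j+1}\qquad\text{or}\qquad q_j<x<q_{j+1}<y,
\]
and so it contains exactly one of them. Hence no member of $\cL$ crosses $J_j$.

It follows that $J_j$ was a candidate when $b$ was considered, and so $\cL$ has a member $I$ with base $b$ and $|I|\geq |J_j|$. The intervals $I$ and $J_j$ both contain $b$ and do not cross, so $J_j\subseteq I$. In particular $q_{j+1}\in I$, which gives $I(q_j)=I(q_{j+1})\subseteq I$. Thus $I(q_j)$ is a member of $\cL$. It contains $q_j$ and $q_{j+1}$, and hence also $b$. By (\ref{eq:base}) its base is $b$.

We have shown that the base of $I(q_j)$ lies in $J_j$. The intervals $J_1,\dots,J_{s-1}$ are pairwise disjoint, so different indices $j$ of this kind give different intervals $I(q_j)$.
\end{proof}

Claims \ref{claim:changes} and \ref{claim:stays} together give $g\leq 3r-2$, which completes the proof of the lemma.
\end{proof}

\subsection{The packing theorem}

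A vertex benefits from Lemma \ref{lemma:cutting} if many of its own positions lie outside $M$, while many of the bases between these positions lie in $M$. A random set $M$ achieves this for all vertices at once.

\begin{theorem}\label{theorem:ears}
Let $D=(V,A)$ be a $\lambda$-arc-connected digraph on $n$ vertices, where $\lambda\geq 32\ln n$. Then there is a linear order on $V$ and an ear partition of $A$ such that every vertex other than the root is an inner vertex of at least $\lambda/24$ ears.
\end{theorem}

\begin{proof}
Take the order and the separated ears given by Lemma \ref{lemma:initial}. Mark each inner position of each ear independently with probability $1/2$. Apply Lemma \ref{lemma:cutting} to each ear, with $M$ the set of its marked positions. The new ears together form an ear partition of $A$.

Fix a vertex $v$ other than the root, and let $U$ be the set of unmarked inner positions that it occupies on the original ears. We call $q\in U$ \emph{good} if
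\begin{enumerate}[label=\textit{(\roman*)}]
\item $q$ is the last element of $U$ on its ear, or
\item the base of $(q,q']$ is marked, where $q'$ is the next element of $U$ on the same ear.
\end{enumerate}
Let $Y_v$ be the number of good positions. In the notation of Lemma \ref{lemma:cutting}, an original ear that meets $U$ has $g+1$ good positions, and it gives rise to at least $(g+2)/3$ new ears that have $v$ as an inner vertex. Hence $v$ is an inner vertex of at least $Y_v/3$ new ears.

Let us condition on $U$, that is, on the marks of the $\lambda$ inner positions occupied by $v$. This determines the detours in \textit{(ii)}. These detours are pairwise disjoint, so their bases are distinct positions, and each base is occupied by a vertex smaller than $v$. Therefore the bases are still marked independently with probability $1/2$. Thus, given $U$, the variable $Y_v$ stochastically dominates $\Bin(|U|,1/2)$. Since $|U|$ has distribution $\Bin(\lambda,1/2)$, it follows that $Y_v$ stochastically dominates $\Bin(\lambda,1/4)$. By (\ref{chernoff}),
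\[
\mathbb{P}(Y_v<\lambda/8)\leq e^{-\lambda/32}\leq \frac1n.
\]
So with positive probability $Y_v\geq\lambda/8$ holds for all $n-1$ choices of $v$, and then the new ears form the required partition.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{theorem:packing}
Let $D$ be a $100t(k+\ln n)$-arc-connected digraph on $n$ vertices. Then the arcs of $D$ can be partitioned into $t$ spanning $k$-arc-connected subdigraphs.
\end{theorem}

\begin{proof}
Let $\lambda=\lceil 100t(k+\ln n)\rceil$. Then $D$ is $\lambda$-arc-connected, and we may take the order and the ear partition given by Theorem \ref{theorem:ears}. Give each ear one of $2t$ colours, independently and uniformly at random.

Fix a colour and a vertex $v$ other than the root, and let $Z$ be the number of ears of this colour that have $v$ as an inner vertex. By Markov's inequality applied to $2^{-Z}$,
\[
\mathbb{P}(Z\leq k-1)\leq 2^{k-1}\,\mathbb{E}\bigl(2^{-Z}\bigr)\leq 2^{k-1}\Bigl(1-\frac1{4t}\Bigr)^{\lambda/24}\leq 2^{k-1}e^{-\lambda/(96t)}\leq\frac{2^{k-1}}{e^{k}n}<\frac1{2n}.
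\]
By Lemma \ref{lemma:certificate}, the ears of the given colour form a $k$-arc-connected spanning subdigraph with probability at least $1/2$. The expected number of colours with this property is thus at least $t$, so some colouring yields $t$ arc-disjoint $k$-arc-connected spanning subdigraphs. We add the remaining arcs to one of them.
\end{proof}

The following construction shows that single arcs cannot replace the ears in this proof. Take two vertices $x$ and $y$, and $\lambda$ internally disjoint directed paths of length $m\geq 2$ from $x$ to $y$. Add $\lambda$ parallel arcs from $y$ to every other vertex, and $\lambda$ parallel arcs from each inner vertex of the paths to $x$. This digraph is $\lambda$-arc-connected. Indeed, let $X$ be a nonempty proper set of vertices. If $x\notin X$ or $y\in X$, then $\lambda$ parallel arcs leave $X$, and otherwise each of the paths leaves $X$.

Every strongly connected spanning subdigraph contains one of the $\lambda$ paths. If the arcs are coloured with two colours independently at random, then the probability that some path is monochromatic is at most $\lambda 2^{1-m}$. For $m=\lceil 2\log_2\lambda\rceil$ this tends to zero as $\lambda$ grows, although $\lambda$ is of order $n/\log n$.

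\section{Applications}\label{section:applications}

In this section we apply Theorem \ref{theorem:packing} to branchings, removable spanning trees and dijoins. We then consider Eulerian digraphs, for which the logarithmic term can be avoided.

\subsection{Branchings and removable spanning trees}

A \emph{spanning tree} of a digraph is a set of arcs that forms a spanning tree of the underlying undirected graph. It is an \emph{out-branching} with root $u$ if all of its arcs are directed away from $u$, and an \emph{in-branching} with root $u$ if all of them are directed towards $u$. The two conjectures from Section \ref{intro} are as follows.

\begin{conjecture}\cite{BY}\label{conjecture:BY}
There is an integer $K$ such that every $K$-arc-connected digraph has two arc-disjoint strongly connected spanning subdigraphs.
\end{conjecture}

\begin{conjecture}\cite{Thomassen}\label{conjecture:thomassen}
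There is an integer $K$ such that for every $K$-arc-connected digraph and each of its vertices $u$, there is an out-branching and an in-branching with root $u$ that are arc-disjoint.
\end{conjecture}

Both hold with logarithmic connectivity, and so does the analogue of Kriesell's conjecture for the arc-connectivity of digraphs.

\begin{corollary}\label{corollary:branchings}
Let $D$ be a $200(k+\ln n)$-arc-connected digraph on $n$ vertices. Then
\begin{enumerate}
\item $D$ has two arc-disjoint strongly connected spanning subdigraphs;
\item for every vertex $u$ there is an out-branching $T$ with root $u$ such that $D-T$ is $k$-arc-connected;
\item for all vertices $u$ and $v$ there is an out-branching with root $u$ that is arc-disjoint from some in-branching with root $v$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{theorem:packing} with $t=2$, and note that a strongly connected digraph has an out-branching and an in-branching with any given root.
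\end{proof}

\subsection{Packing dijoins}

A \emph{dicut} of $D=(V,A)$ is a set $\delta^+(X)$, where $X$ is a nonempty proper subset of $V$ with $\delta^-(X)=\varnothing$. A \emph{dijoin} is a set of arcs that meets every dicut. Given a weight function $w:A\to\mathbb{Z}_{\geq 0}$, a \emph{packing} of dijoins is a list of dijoins such that each arc $a$ belongs to at most $w(a)$ of them.

If some dicut has weight $\tau$, then no packing has more than $\tau$ members. Edmonds and Giles \cite{EG} conjectured that the minimum weight of a dicut can always be attained. Schrijver \cite{Schrijver} found a counterexample with $\tau=2$. The case $w\equiv 1$ is Woodall's conjecture \cite{Woodall}, and in this case Cornu\'ejols, Liu and Ravi \cite{CLR} used nowhere-zero flows to find $\lfloor\tau/6\rfloor$ disjoint dijoins. Their theorem does not cover arcs of weight zero, which cannot be deleted without creating new dicuts. The following bound holds for arbitrary weights.

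\begin{theorem}\label{theorem:dijoins}
Let $D=(V,A)$ be a digraph on $n$ vertices, let $w:A\to\mathbb{Z}_{\geq 0}$, and let $\tau$ be a positive integer. If every dicut has weight at least $\tau$, then there is a packing of
\[
\left\lfloor\frac{\tau}{100(1+\ln n)}\right\rfloor
\]
dijoins.
\end{theorem}

\begin{proof}
Let $t$ be the number in the statement; we may assume that $t\geq1$. Define a digraph $D'$ on $V$ by taking, for each $a\in A$, $w(a)$ copies of $a$ and $\tau$ copies of the reverse of $a$. Let $X$ be a nonempty proper subset of $V$. If an arc of $D$ enters $X$, then its $\tau$ reversed copies leave $X$ in $D'$. Otherwise $X$ defines a dicut of $D$, and the arcs leaving $X$ in $D'$ are precisely the unreversed copies of the arcs of this dicut. There are at least $\tau$ of these. Hence $D'$ is $\tau$-arc-connected.

By Theorem \ref{theorem:packing}, $D'$ has arc-disjoint strongly connected spanning subdigraphs $D_1,\dots,D_t$. Let $F_i$ be the set of arcs of $D$ that have an unreversed copy in $D_i$. Since $D_i$ has an arc leaving every nonempty proper subset of $V$, the set $F_i$ meets every dicut. Each arc $a$ belongs to at most $w(a)$ of the sets $F_1,\dots,F_t$.
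\end{proof}

\subsection{Eulerian digraphs}

We call a digraph \emph{Eulerian} if the in-degree of each vertex equals its out-degree. For a positive integer $\beta$, a digraph is \emph{$\beta$-balanced} if $d^-(X)\leq\beta d^+(X)$ for every set $X$ of vertices. Eulerian digraphs are $1$-balanced.

The results of this subsection, and only these, rely on the strong thin tree theorem, which was proved in a recent preprint. For its consequences for removable spanning trees in undirected graphs, see \cite{KOY}.

\begin{theorem}\cite{thin}\label{theorem:thin}
There is a positive integer $C$ such that every loopless $\lambda$-edge-connected multigraph on at least two vertices has a spanning tree that contains at most a $C/\lambda$ fraction of the edges of every cut.
\end{theorem}

We combine this with Hoffman's circulation theorem (see \cite{Frank}). It states that for integer bounds $\ell\leq u$ on the arcs, an integral circulation between $\ell$ and $u$ exists if and only if $\ell(\delta^-(X))\leq u(\delta^+(X))$ for all $X\subseteq V$. The idea of extending a thin tree to an Eulerian digraph in this way is due to Asadpour, Goemans, M\k{a}dry, Oveis Gharan and Saberi \cite{AGMOS}.

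\begin{lemma}\label{lemma:hoffman}
Let $m$ be a positive integer and let $D$ be a $\beta$-balanced digraph whose underlying graph is $2C(\beta+1)m$-edge-connected. Then $D$ has arc-disjoint spanning trees $T_1,\dots,T_m$ such that for each $j\leq m$, some Eulerian subdigraph contains $T_1,\dots,T_j$ and is arc-disjoint from $T_{j+1},\dots,T_m$.
\end{lemma}

\begin{proof}
We may ignore loops. We choose the trees one by one, so that each contains at most a $1/((\beta+1)m)$ fraction of every cut of the underlying graph. At each step the earlier trees use at most half of every cut. The remaining graph is thus $C(\beta+1)m$-edge-connected, and Theorem \ref{theorem:thin} provides the next tree.

Let $R=T_1\cup\dots\cup T_j$ and $B=T_{j+1}\cup\dots\cup T_m$. For every $X\subseteq V$ we have
\[
|R\cap\delta^-(X)|+|B\cap\delta^+(X)|\leq\frac{d^-(X)+d^+(X)}{\beta+1}\leq d^+(X).
\]
This is Hoffman's condition when $\ell$ is the characteristic vector of $R$ and $u$ is that of $A-B$. The support of the resulting circulation is the required subdigraph.
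\end{proof}

\begin{theorem}\label{theorem:eulerian}
Let $C$ be the constant of Theorem \ref{theorem:thin}.
\begin{enumerate}
\item The arcs of every $8Ck$-arc-connected Eulerian digraph can be partitioned into two spanning $k$-arc-connected Eulerian subdigraphs.
\item Every $16C^2(\beta+1)k$-arc-connected $\beta$-balanced digraph has two arc-disjoint spanning $k$-arc-connected subdigraphs.
\end{enumerate}
In particular, Conjectures \ref{conjecture:BY} and \ref{conjecture:thomassen} hold for Eulerian digraphs.
\end{theorem}

\begin{proof}
The underlying graph of a $\lambda$-arc-connected digraph is $2\lambda$-edge-connected. Conversely, an Eulerian digraph with $2\lambda$ arc-disjoint spanning trees is $\lambda$-arc-connected, since $d^+(X)=d^-(X)$ for every $X$.

\textit{(a)} Apply Lemma \ref{lemma:hoffman} with $\beta=1$, $m=4k$ and $j=2k$. The resulting subdigraph and its complement are both Eulerian, and each contains $2k$ arc-disjoint spanning trees.

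\textit{(b)} Lemma \ref{lemma:hoffman} with $j=m=16Ck$ gives an $8Ck$-arc-connected Eulerian spanning subdigraph, to which we apply \textit{(a)}.
\end{proof}

For general digraphs, the term $\ln n$ enters our proof only through two union bounds over the vertices, in Theorems \ref{theorem:ears} and \ref{theorem:packing}. Removing it from Theorem \ref{theorem:packing} would settle Conjectures \ref{conjecture:BY} and \ref{conjecture:thomassen}, and would give a constant-factor version of Theorem \ref{theorem:dijoins}. It would also be interesting to extend Theorem \ref{theorem:packing} to vertex-connectivity, which would give the full directed analogue of the packing conjecture of \cite{GJK} up to a logarithmic term. Our argument covers only the case $k=1$ of that problem, since the ears through a vertex may have other vertices in common.

\end{document}
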